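\documentclass[12pt]{iopart}
\usepackage{amssymb}

\begin{document}

\title[Converse of the impulse-momentum theorem]{Converse of the impulse-momentum theorem for periodic lattices in time-dependent homogeneous fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The propagators that a time-dependent homogeneous field can generate in a bounded periodic potential are characterized, in any dimension and with all Bloch bands retained. It is proved that the impulse-momentum theorem is the only constraint on them, up to arbitrarily small errors, if and only if the potential is not separable. This covers every non-constant potential in one dimension. We obtain in closed form the best fidelity for converting any wave packet into any other, and show that one field can reverse the dispersion in all bands at once. In one dimension, arbitrarily weak smooth fields suffice if infinitely many gaps are open.
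\end{abstract}

\maketitle

\section{Introduction}
\label{sec.intro}

A homogeneous force is the simplest tool for steering a particle in a lattice, and it can be applied by an electric field or by shaking. Its impulse shifts the quasi-momentum rigidly \cite{Bloch,KI}. In a nearest-neighbour chain the driven dynamics is exactly solvable \cite{DK,KM}. Hu, Jin and Song \cite{HJS} stated the impulse-momentum theorem for this chain and used it to stop, accelerate and transfer wide Gaussian wave packets by aperiodic pulses. For a single band of arbitrary shape, suitably designed fields freeze every wave packet \cite{DS}.

When all bands are retained, the known results concern a single quasi-momentum or a narrow range of them. Shaking prepares prescribed momentum states of a condensate \cite{Dupont}, and a kicked lattice reverses the motion of atoms near zero quasi-momentum \cite{MGS}. Approximate controllability is proved on the circle and the torus, that is, at fixed quasi-momentum \cite{BCCS,DN,BP}. Recently, Shen, Zhao and Xiao \cite{SZX} proved universality for a phase-controlled wave acting on one momentum ladder. Their guarantee extends to wave packets whose spread is below a threshold that depends on the target and the accuracy. Continuous families of systems can be controlled simultaneously when each member has finitely many levels \cite{LK,BCR,LBS}, and control on the whole space is possible with inhomogeneous control potentials \cite{BP,Pozzoli}. To our knowledge, it has not been determined what a \textit{homogeneous} field can do to an \textit{arbitrary} wave packet in a crystal.

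In this study, we answer this question by proving the converse of the impulse-momentum theorem. Unless the potential separates into orthogonal parts, every unitary operator that shifts the quasi-momentum rigidly can be approximated by the propagator of a smooth field. No tight-binding approximation is made, and there is no restriction on the width, shape or band content of the wave packet. The main difficulty is that the spectrum is continuous, so that the packet spreads and never recurs by itself. We overcome it with an echo, which undoes the free dispersion of any state.

In Sec.~\ref{sec.models}, we state the central result and reduce it to the existence of the echo. The echo is constructed in Sec.~\ref{sec.echo}, where weak fields are also treated. Sec.~\ref{sec.QSM} applies the result to the manipulation of wave packets, and Sec.~\ref{sec.sum} gives a summary.

\section{Model and propagators}
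\label{sec.models}

In this section, we describe the set of propagators of a single particle in a driven lattice. We take $\hbar=2m=1$. Limits of operators are strong limits, meaning convergence on each state, unless a norm is written. We repeatedly use Trotter's formula: if $H_1$ and $H_2$ are self-adjoint and $H_1+H_2$ is essentially self-adjoint on their common domain, then $(\rme^{-\rmi tH_1/j}\rme^{-\rmi tH_2/j})^j\to\rme^{-\rmi t(H_1+H_2)}$ as $j\to\infty$ \cite{RS}.

\subsection{Driven lattice}
\label{sec.lattice}

Consider the Hamiltonian
\begin{equation}
H(t)=H_0+F(t)\cdot x,\qquad H_0=p^2+V(x),
\end{equation}
on $L^2(\mathbb{R}^d)$. The potential $V$ is real, bounded and measurable, and the set of all its periods is a lattice $\Gamma$ of rank $d$. Let $\Gamma^*$ be the reciprocal lattice, and let $\Sigma$ be the set of non-zero $g\in\Gamma^*$ whose Fourier coefficient $V_g$ does not vanish. Then $\Sigma=-\Sigma$, and $\Sigma$ generates $\Gamma^*$ because $\Gamma$ contains every period.

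We call $V$ \textit{separable} if $V=V_1(x_1)+V_2(x_2)$ for an orthogonal splitting of $\mathbb{R}^d$ into two non-trivial subspaces. Equivalently, $\Sigma$ is the union of two non-empty, mutually orthogonal sets. The square lattice $\cos x_1+\cos x_2$ is separable, while the triangular and honeycomb optical lattices are not. In one dimension, every non-constant bounded periodic potential is admissible and non-separable.

Introduce the impulse and the displacement
\begin{equation}
I(t)=\int_0^tF(s)\,\rmd s,\qquad \xi(t)=2\int_0^tI(s)\,\rmd s .
\end{equation}
The usual gauge transformations \cite{Henneberger} give the propagator as
\begin{equation}
U(t)=\rme^{-\rmi I(t)\cdot x}U_I(t)
=\rme^{-\rmi\int_0^tI^2}\,\rme^{-\rmi I(t)\cdot x}\,\rme^{\rmi\xi(t)\cdot p}\,U_\xi(t),
\label{eq.gauge}
\end{equation}
where $U_I$ is generated by $(p-I(t))^2+V(x)$ and $U_\xi$ by $p^2+V(x-\xi(t))$. Both are defined by Dyson series in the bounded potential, which show that $U$ depends strongly continuously on $F\in L^1$. We may therefore use piecewise constant fields, or smooth fields that vanish near both ends of the pulse, interchangeably.

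Since $U_I$ commutes with the lattice translations $\mathcal{T}_\gamma=\rme^{-\rmi\gamma\cdot p}$, every propagator $Y$ obeys
\begin{equation}
\mathcal{T}_\gamma Y=\rme^{\rmi I\cdot\gamma}\,Y\mathcal{T}_\gamma\qquad(\gamma\in\Gamma)
\label{eq.IMT}
\end{equation}
for some $I$. This is the impulse-momentum theorem $k'=k-I$ in operator form. Let $\mathcal{G}$ be the group of all unitary $Y$ that satisfy (\ref{eq.IMT}) for some $I$. It is closed, because $I$ matters only modulo $\Gamma^*$. Its elements are the operators $\rme^{-\rmi I\cdot x}Y_0$, where $Y_0$ acts at each quasi-momentum $k$ as an arbitrary unitary matrix in the band indices, depending measurably on $k$.

Let $\mathcal{S}$ be the closure, within the unitary group, of all propagators of all durations, multiplied by arbitrary overall phases. It is a semigroup contained in $\mathcal{G}$. Our central result is the following.

\medskip
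\noindent\textit{Converse of the impulse-momentum theorem.} One has
\begin{equation}
\mathcal{S}=\mathcal{G}\quad\mbox{if and only if $V$ is not separable.}
\label{eq.main}
\end{equation}

Explicitly, let $V$ be non-separable, and take any $Y\in\mathcal{G}$, any finite set of states $\psi_j$ and any $\delta>0$. Then there are a smooth field, a duration $T$ and a phase $\theta$ such that $\|U(T)\psi_j-\rme^{\rmi\theta}Y\psi_j\|<\delta$ for all $j$.

The necessity of the condition is immediate. For separable $V$, every propagator is a tensor product, so $\mathcal{S}$ maps product states to product states. In contrast, $\exp[\rmi(e_1\cdot p)(e_2\cdot p)]$, with unit vectors $e_1,e_2$ in the two subspaces, belongs to $\mathcal{G}$ and entangles a product of Gaussians. From now on, $V$ is non-separable.

\subsection{Effective potentials}
\label{sec.effective}

We first collect some elementary members of $\mathcal{S}$. A field that is affine in time on $[0,\tau]$ can give $I(\tau)$ and $\xi(\tau)$ any prescribed values. Moreover,
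$\|U_\xi(\tau)-\rme^{-\rmi\tau p^2}\|\le\tau\|V\|_\infty$ for every field. Letting $\tau\to0$ in (\ref{eq.gauge}), we find that $\mathcal{S}$ contains all kicks $\rme^{\rmi I\cdot x}$ and all translations $\rme^{\rmi\xi\cdot p}$.

Next we average the potential by moving it, as is done with rapidly shaken optical lattices \cite{Cabrera}. Consider the bounded real potentials $W$ for which $\rme^{-\rmi t(p^2+W)}\in\mathcal{S}$ for all $t\ge0$. This set contains $V$ and is invariant under translations and the addition of constants. It is convex by Trotter's formula, and it is closed under bounded strong limits of multiplication operators. Hence it contains the average of $V(x+y)$ over a unit cell with any continuous periodic probability density in $y$. Take the density proportional to $1+\sum_g(W_g/V_g)\rme^{-\rmi g\cdot y}$. This shows that the set contains every real finite sum
\begin{equation}
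W(x)=\sum_{g\in\Sigma}W_g\,\rme^{\rmi g\cdot x},\qquad\sum_g|W_g/V_g|\le1 .
\label{eq.W}
\end{equation}

Conjugation by a kick replaces $p$ by $p$ plus a constant vector. Approximating by piecewise constant Hamiltonians, we conclude that $\mathcal{S}$ contains the forward propagator, between any two times, of
\begin{equation}
(p+tf)^2+W(x,t).
\label{eq.Heff}
\end{equation}
Here $f$ is any constant vector, and $W(\cdot,t)$ is of the form (\ref{eq.W}) with finitely many coefficients, continuous in $t$.

\subsection{Reachable propagators}
\label{sec.reach}

The remaining ingredient is the echo,
\begin{equation}
\rme^{+\rmi p^2}\in\mathcal{S},
\label{eq.echo}
\end{equation}
which is proved in Sec.~\ref{sec.echo} using only (\ref{eq.Heff}) and kicks. We now derive (\ref{eq.main}) from it by the Lie saturation method of control theory \cite{Jurdjevic}.

Together with the forward evolution, (\ref{eq.echo}) gives $\rme^{\rmi tp^2}\in\mathcal{S}$ for every real $t$. Trotter's formula for $(p^2\pm W)-p^2$ then gives $\rme^{\rmi tW}\in\mathcal{S}$ for every real $t$ and every $W$ in (\ref{eq.W}).

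Let $\mathfrak{g}$ be the set of bounded self-adjoint $Z$ such that $\rme^{\rmi tZ}\in\mathcal{S}$ for all real $t$. By the product formulae for sums and commutators, it is a real vector space closed under $\rmi[\cdot,\cdot]$. It is also closed under strong limits of bounded sequences and under conjugation by $\rme^{\rmi tp^2}$. For $G\in\Gamma^*$, put
\begin{equation}
w(G,y)=\rme^{\rmi(G\cdot x+y\cdot p)},\qquad
\mathcal{Y}_G=\{y\in\mathbb{R}^d:w(G,y)\in\mathfrak{g}+\rmi\mathfrak{g}\}.
\end{equation}
The sets $\mathcal{Y}_G$ are closed, and we have
\begin{eqnarray}
\rme^{\rmi tp^2}w(g,0)\,\rme^{-\rmi tp^2}=w(g,2tg),\label{eq.shear}\\
{}[w(G,y),w(G',y')]=2\rmi\sin\left(\frac{G'\cdot y-G\cdot y'}{2}\right)w(G+G',y+y').
\label{eq.comm}
\end{eqnarray}
By closedness, the zeros of the sine can be ignored whenever its argument is a non-constant linear function of the parameters being varied.

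According to (\ref{eq.shear}), $\mathcal{Y}_g$ contains the line $\mathbb{R}g$ for each $g\in\Sigma$. Choose a subspace $\mathcal{E}$ of the largest possible dimension such that $g\in\mathcal{E}\subset\mathcal{Y}_g$ for some $g\in\Sigma$. Commuting $w(g,y)$ with $w(-g,0)$ shows that $\mathcal{E}\subset\mathcal{Y}_0$. If $g'\in\Sigma$ is not orthogonal to $\mathcal{E}$, commuting $w(0,y)$ with $w(g',tg')$ shows that $\mathcal{E}+\mathbb{R}g'\subset\mathcal{Y}_{g'}$. Maximality then forces $g'\in\mathcal{E}$.

Thus each vector of $\Sigma$ lies in $\mathcal{E}$ or is orthogonal to it. Since $V$ is not separable, $\mathcal{E}=\mathbb{R}^d$, and so $\mathcal{Y}_0=\mathbb{R}^d$. Finally, if $\mathcal{Y}_G=\mathbb{R}^d$ and $g\in\Sigma$, commuting with $w(g,0)$ gives $\mathcal{Y}_{G+g}=\mathbb{R}^d$. Therefore $\mathfrak{g}+\rmi\mathfrak{g}$ contains every $w(G,y)$.

The linear span of these operators is a $*$-algebra with identity. Its commutant consists of the bounded $\Gamma^*$-periodic functions of $p$, which form the von Neumann algebra generated by the $\mathcal{T}_\gamma$. By the bicommutant and Kaplansky density theorems \cite{Takesaki}, every bounded self-adjoint $Z$ commuting with the $\mathcal{T}_\gamma$ is a strong limit of a bounded sequence of self-adjoint elements of the span. Hence $Z\in\mathfrak{g}$. Every unitary commuting with the $\mathcal{T}_\gamma$ equals $\rme^{\rmi Z}$ for such a $Z$. Adding a kick, we obtain $\mathcal{S}=\mathcal{G}$.

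\section{Wave packet echo}
\label{sec.echo}

In this section, we prove (\ref{eq.echo}). It is familiar that a uniform sweep through the Brillouin zone cancels the dispersion of an isolated band \cite{DS}. However, a general packet occupies many bands, and these may cross. We therefore use the waves in (\ref{eq.W}) to synthesize a weak lattice of much shorter period. Its lowest band holds the whole packet, and a choice of signs isolates this band at every quasi-momentum. Short-period lattices have been produced by multiphoton processes in atom optics \cite{Ritt}. Here we also need to control their signs, and their errors over very long times.

\subsection{Multiwave couplings}
\label{sec.multi}

We first show that several waves from $\Sigma$ can transfer any momentum in $\Gamma^*$. Call a non-zero vector \textit{accessible} if it belongs to $\Sigma$ or, recursively, is the sum of two accessible vectors that are not orthogonal. We claim that every non-zero $G\in\Gamma^*$ is accessible. The same connectivity condition governs the saturation argument of Duca and Nersesyan on the torus \cite{DN}; we give a proof for completeness.

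Non-zero integer multiples of an accessible vector are accessible. Join two accessible vectors by an edge if they are not orthogonal. This graph is connected, since $\Sigma$ spans $\mathbb{R}^d$ and $V$ is not separable. Let $G$ and $G'$ be accessible and orthogonal, and take a shortest path $G,G_1,\ldots,G_j,G'$. If $j\ge2$, replacing $G_1,G_2$ by $G_1+G_2$ would shorten it, so $j=1$. For a large integer $m$, the vectors $G+mG_1$ and $G'-mG_1$ are accessible and not orthogonal. Hence $G+G'$ is accessible. The accessible vectors and zero therefore form a group, which must be $\Gamma^*$.

Write $G=g_1+\cdots+g_n$, with $g_l\in\Sigma$, according to this recursive definition. Give the waves frequencies $\omega\nu_l$, where $\sum_l\nu_l=0$ and no proper non-empty partial sum vanishes. For $B\subset\{1,\ldots,n\}$, let $g_B$ and $\nu_B$ be the sums over $B$. On the Bragg plane $|p+G|=|p|$, the $n$th-order amplitude for the transition $p\to p+G$ is
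\begin{equation}
c_G(p)=\sum_{\rm orderings}\ \prod_{j=1}^{n-1}\frac{-1}{D_{B_j}},\qquad
D_B=|p+g_B|^2-|p|^2+\omega\nu_B ,
\label{eq.cG}
\end{equation}
where $B_j$ consists of the first $j$ waves in the ordering. For $n=1$, $c_G=1$. We shall prove that
\begin{equation}
\omega^{2n-2}c_G(p)\to\bar c_G(\nu)\quad(\omega\to\infty),\qquad \bar c_G\not\equiv0,
\label{eq.cbar}
\end{equation}
uniformly for bounded $p$ on the plane, where $\bar c_G$ is a rational function on the hyperplane $\sum_l\nu_l=0$.

Let $n\ge2$. The terms of (\ref{eq.cG}) cancel strongly, so we pass to the logarithm of the wave function. Introduce commuting symbols $z_l$ with $z_l^2=0$, and write $z^B=\prod_{l\in B}z_l$. The rules $\partial z^B=\omega\nu_Bz^B$ and $\nabla z^B=g_Bz^B$ define derivations. The operator $\mathcal{D}=\partial+2p\cdot\nabla+\nabla\cdot\nabla$ multiplies $z^B$ by $D_B$, which vanishes for the full set.

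Put $\psi_\emptyset=1$ and $D_B\psi_B=-\sum_{l\in B}\psi_{B\setminus\{l\}}$ for non-empty proper $B$. The sum $\psi=\sum_B\psi_Bz^B$ over proper subsets satisfies $(\mathcal{D}+\sum_lz_l)\psi=c_G\,z_1\cdots z_n$. Substituting $\psi=\rme^s$ gives
\begin{equation}
\mathcal{D}s+\nabla s\cdot\nabla s+\sum_lz_l=c_G\,z_1\cdots z_n .
\end{equation}
Comparing coefficients in $s=\sum_Bs_Bz^B$, we see by induction that $\omega^{2|B|-1}s_B$ tends to a limit $\sigma_B$ for proper $B$. These limits obey
\begin{eqnarray}
\sigma_{\{l\}}=-1/\nu_l,\qquad
\nu_B\sigma_B=-\sum(g_{B'}\cdot g_{B''})\,\sigma_{B'}\sigma_{B''}\quad(|B|\ge2),\label{eq.rec}\\
\bar c_G=\sum(g_{B'}\cdot g_{B''})\,\sigma_{B'}\sigma_{B''}.\label{eq.rec2}
\end{eqnarray}
The sums run over ordered splittings into two non-empty parts, of $B$ in (\ref{eq.rec}) and of the full set in (\ref{eq.rec2}). This proves the convergence in (\ref{eq.cbar}).

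We prove $\bar c_G\not\equiv0$ by induction on $n$, allowing arbitrary vectors that are combined by non-orthogonal sums. For $n=2$, $\bar c_G=-2g_1\cdot g_2/\nu_1^2\ne0$. For $n\ge3$, label as $1$ and $2$ two waves that are added directly to each other, so that $g_1\cdot g_2\ne0$. Merge them into one wave $g_1+g_2$ of frequency $\nu_*$. Choose $\nu_*,\nu_3,\ldots,\nu_n$, with non-zero proper partial sums, so that the amplitude $\bar c^{\,\prime}$ of the merged system is non-zero. Now set $\nu_1=\lambda$ and $\nu_2=\nu_*-\lambda$, and let $\lambda\to\infty$.

If $B$ contains exactly one of $1,2$, then (\ref{eq.rec}) gives $\sigma_B=O(\lambda^{-1})$ for $|B|=1$ and $\sigma_B=O(\lambda^{-2})$ otherwise. Splittings that separate $1$ from $2$ thus contribute $O(\lambda^{-3})$, except for $B=\{1,2\}$. For that set,
\begin{equation}
\sigma_{\{1,2\}}=-2(g_1\cdot g_2)\lambda^{-2}\,(-1/\nu_*)+O(\lambda^{-3}).
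\end{equation}
The other splittings reproduce the recursion of the merged system, which is linear in the part containing the merged wave. Hence
$\bar c_G=-2(g_1\cdot g_2)\lambda^{-2}\bar c^{\,\prime}+O(\lambda^{-3})$, which is non-zero for large $\lambda$. Physically, the two fast waves act as a single Kapitza potential \cite{RGF}.

\subsection{Isolated band}
\label{sec.band}

Fix a momentum cut-off $Q>0$. Let $\Lambda$ be an integer multiple of the lattice $\Gamma^*$ whose non-zero vectors are all longer than $2Q$, and put $\kappa=\max_k{\rm dist}(k,\Lambda)$. Let $\mathcal{R}$ contain one vector from each pair $\pm G\in\Lambda$ with $0<|G|\le2\kappa$. For each $G\in\mathcal{R}$, take a separate \textit{group} of $n_G$ waves with sum $G$, as in Sec.~\ref{sec.multi}. The index $l$ now runs over the waves of all groups. Set
\begin{equation}
n=\max_Gn_G,\qquad r=(4d+1)n,\qquad R=\kappa+2+r\max_l|g_l| .
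\end{equation}

We choose the $\nu_l$ with zero sum in each group, with every $\bar c_G(\nu)\ne0$, and with no further integer relations. The last condition means that $\sum_lm_l\nu_l=0$ only if the integers $m_l$ are constant on each group. These requirements exclude only countably many proper algebraic subsets, so they can be met. We then fix $\omega$ so large that:
\begin{enumerate}
\item every non-zero sum of at most $r$ terms $\pm\omega\nu_l$ has modulus at least $3R^2$;
\item each $c_G(p)$ is non-zero, with a fixed sign, on the compact set $|p|=|p+G|\le\kappa$.
\end{enumerate}

The only parameter left is $\varepsilon\to0$. Constants below may depend on the previous choices, but not on $\varepsilon$ or $k$. We take
\begin{equation}
W(x,t)=\sum_l2a_l\cos(g_l\cdot x+\omega\nu_lt),\qquad |a_l|=\varepsilon^{1/n_G}\le\eta:=\varepsilon^{1/n},
\label{eq.drive}
\end{equation}
where $G$ is the group of $l$. This has the form (\ref{eq.W}) for small $\varepsilon$. The signs of the real numbers $a_l$ are chosen so that, on the sets in (ii) and for some constant $c_0>0$,
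\begin{equation}
c_G(p)\prod_{l\ {\rm in\ group}\ G}a_l\le-2c_0\varepsilon .
\label{eq.sign}
\end{equation}

We work in the extended space of momenta and frequencies \cite{Sambe}. A \textit{step} moves a site $(g,\Omega)\in\Gamma^*\times\mathbb{R}$ by $\pm(g_l,\omega\nu_l)$, with amplitude $a_l$. Let $X$ be the set of sites within $r$ steps of $\Lambda\times\{0\}$. Only finitely many frequencies occur in $X$. Its sites with $\Omega=0$ are exactly $\Lambda\times\{0\}$, and all others have $|\Omega|\ge3R^2$.

Take a smooth function $h$ that equals $|p|^2$ for $|p|\le R$, lies between $R^2$ and $2R^2$ for $|p|\ge R$, and is constant at large $|p|$. On $\ell^2(X)$ define
\begin{equation}
K(k)=D(k)+A,\qquad D(k)_{(g,\Omega)}=h(k+g)+\Omega ,
\end{equation}
where $D$ is diagonal and $A$ is the sum of all steps within $X$. The matrix $K(k)$ is real, symmetric and bounded, with bounded derivatives in $k$, and $\|A\|=O(\eta)$. Changing $k$ by a vector of $\Lambda$ merely shifts the sites.

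Diagonal entries with $\Omega\ne0$ are at least $3R^2$ or at most $-R^2$. Hence the lowest point of the spectrum above $-1$ is
\begin{equation}
E(k)={\rm dist}(k,\Lambda)^2+O(\eta).
\end{equation}
We claim that, for some $c>0$, all small $\varepsilon$ and all $k$,
\begin{equation}
E(k)\ \mbox{is a simple eigenvalue, at distance}\ge c\varepsilon\ \mbox{from the rest of the spectrum.}
\label{eq.gap}
\end{equation}

By periodicity and compactness, it suffices to prove this in an $\varepsilon$-independent neighbourhood of each point $k_*$. Let $E_*={\rm dist}(k_*,\Lambda)^2$. Let $\mathcal{C}$ be the finite set of sites $(G,0)$ with $|k_*+G|^2=E_*$, let $P$ project onto it, and put $\bar P=1-P$. Take $z$ in a small fixed interval around $E_*$, and $k$ sufficiently close to $k_*$. The diagonal entries on $\mathcal{C}$ then lie well inside the interval, and all others stay a fixed distance from it. The eigenvalues in the interval, with their multiplicities, are given by the kernel of the Schur complement
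\begin{equation}
\mathcal{M}(z)=P(K-z)P-PA\bar P\,[\bar P(K-z)\bar P]^{-1}\bar PAP .
\end{equation}
If $\mathcal{C}$ has one site, (\ref{eq.gap}) is clear.

Otherwise, expand the inverse in powers of $A$. An entry of $\mathcal{M}$ between distinct sites $(G_1,0)$ and $(G_2,0)$ becomes a sum over paths. Each step contributes $a_l$, and each intermediate site contributes $(z-D)^{-1}$. The total frequency of a path is zero, so its net numbers of steps $m_l$ are constant on each group. They are not all zero, since $G_1\ne G_2$. The path therefore uses every wave of at least one group.

Since $|G_2-G_1|\le2\kappa$, we may assume that $G=G_2-G_1\in\mathcal{R}$. The paths that use the waves of one group once each, and nothing else, are precisely the orderings of group $G$. Their sum is $\prod_la_l$ times a function that tends to $c_G(k_*+G_1)$ as $(k,z)\to(k_*,E_*)$. Any other path of length $j$ has $\prod|a_l|\le\varepsilon\eta^{\max(1,j-n)}$. The number of such paths and their denominators contribute at most $C^j$, so their total is $O(\varepsilon\eta)$. By (\ref{eq.sign}), after shrinking the interval and the neighbourhood, all off-diagonal entries of $\mathcal{M}(z)$ are at most $-c_0\varepsilon$.

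Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $\mathcal{M}(z)$. By the Perron--Frobenius theorem, $\mu_1$ has a positive unit eigenvector $\varphi$. For a real unit vector $\zeta$ orthogonal to $\varphi$, write $\zeta_i=\varphi_iy_i$. Then
\begin{eqnarray}
\langle\zeta,(\mathcal{M}-\mu_1)\zeta\rangle&=&\sum_{i<j}|\mathcal{M}_{ij}|\,\varphi_i\varphi_j(y_i-y_j)^2\nonumber\\
&\ge& c_0\varepsilon\sum_{i<j}\varphi_i^2\varphi_j^2(y_i-y_j)^2=c_0\varepsilon .
\end{eqnarray}
Thus $\mu_2-\mu_1\ge c_0\varepsilon$, whatever the diagonal entries are. Since $\mathcal{M}'(z)=-1+O(\eta^2)$, each $\mu_i(z)$ decreases with slope at most $2$ in modulus. The zeros of $\mu_1$ and $\mu_2$ are therefore at least $c_0\varepsilon/2$ apart, which proves (\ref{eq.gap}).

We record two consequences. First, $E$ is smooth and $\Lambda$-periodic, and it has a smooth real unit eigenvector $u(k)$ on $\mathbb{R}^d$. For a vector $f$, the derivative $f\cdot\nabla u$ is orthogonal to $u$, because $u$ is real. We can thus define $v\perp u$ by
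\begin{equation}
(K-E)v=f\cdot\nabla u .
\label{eq.v}
\end{equation}
Differentiating the Riesz formula for the eigenprojection, on a circle of radius $c\varepsilon/2$, gives
\begin{eqnarray}
|\partial^\alpha E|\le C_\alpha\varepsilon^{-|\alpha|},\qquad \|f\cdot\nabla u\|\le C|f|\varepsilon^{-1},\nonumber\\
\|v\|\le C|f|\varepsilon^{-2},\qquad\|f\cdot\nabla v\|\le C|f|^2\varepsilon^{-3}.
\label{eq.deriv}
\end{eqnarray}

Second, $u$ and $v$ hardly reach the region where we modified the problem. Call the sites $(g,0)$ with $|k+g|\le\kappa+1$ the \textit{core}. Outside it, $|D-E|\ge1/2$. Let $\Pi_j$ project onto the sites at least $j$ steps from the core, with $\Pi_0=1$. Since $\Pi_jA=\Pi_jA\Pi_{j-1}$, an equation $(K-E)y=y'$ implies
\begin{equation}
\|\Pi_jy\|\le2\|\Pi_jy'\|+C\eta\|\Pi_{j-1}y\|\qquad(j\ge1).
\end{equation}
Assume $|f|\le\varepsilon^2$, so that $f\cdot\nabla u$ and $v$ are bounded. We apply this inequality in turn to $(K-E)u=0$, to its derivative $(K-E)f\cdot\nabla u=-(f\cdot\nabla D-f\cdot\nabla E)u$, and to (\ref{eq.v}). Here $\nabla E=\langle u,\nabla D\,u\rangle$ is bounded. The result is
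\begin{equation}
\|\Pi_ru\|+\|\Pi_rv\|\le C\eta^r=C\varepsilon^{4d+1}.
\label{eq.tail}
\end{equation}

\subsection{Bloch oscillations}
\label{sec.BO}

We now perform one Bloch oscillation along a closed line that fills the Brillouin zone of $\Lambda$ finely. With a basis $b_1,\ldots,b_d$ of $\Lambda$, set
\begin{equation}
N=\lceil\varepsilon^{-2}\rceil,\qquad b=\sum_{j=1}^dN^{j-1}b_j,\qquad T=\varepsilon^{-4d},\qquad f=b/T .
\end{equation}
Then $|f|\le C\varepsilon^{2d+2}$. Let $U_\varepsilon(t,s)\in\mathcal{S}$ be the propagator of (\ref{eq.Heff}) with this $f$ and with the drive (\ref{eq.drive}).

Fix $q$ with $|q|\le Q$. The evolution couples $q$ only to the momenta $q+g$ with $g\in\Gamma^*$, and it acts on their amplitudes in $\ell^2(\Gamma^*)$. Denote the basis vectors by $|q+g\rangle$ and the Hamiltonian there by $H_q(t)$. With $k(t)=q+tf$, define
\begin{equation}
\Psi(t)=\exp\left(-\rmi\int_0^tE(k(s))\,\rmd s\right)(u+\rmi v)(k(t)).
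\end{equation}
By (\ref{eq.v}) and (\ref{eq.deriv}),
\begin{equation}
\|(\rmi\partial_t-K(k(t)))\Psi\|=\|f\cdot\nabla v\|\le C\varepsilon^{4d+1}.
\label{eq.res}
\end{equation}

To return to the physical space, take a smooth cut-off $\chi(p)$ that equals $1$ for $|p|\le R-1$ and vanishes for $|p|\ge R$. Put
\begin{equation}
\psi(t)=J_t\chi\Psi(t),\qquad J_t\Phi=\sum_{(g,\Omega)}\Phi(g,\Omega)\,\rme^{\rmi\Omega t}\,|q+g\rangle ,
\end{equation}
where $\chi$ is evaluated at $k(t)+g$. Let $A_\infty$ be the sum of all steps, without restriction to $X$. Since $h(p)=|p|^2$ on the support of $\chi$, direct substitution gives
\begin{equation}
(\rmi\partial_t-H_q)\psi=J_t\left[\chi(\rmi\partial_t-K)\Psi+\rmi(f\cdot\nabla\chi)\Psi+(\chi A-A_\infty\chi)\Psi\right].
\label{eq.res2}
\end{equation}
Only a fixed finite set of frequencies occurs, so $J_t$ is uniformly bounded here. If a site is within $r-1$ steps of the core, then it and all its neighbours lie in $X$ and have $|k+g|\le R-1$. The last two terms in (\ref{eq.res2}) therefore involve only $\Pi_r\Psi$. By (\ref{eq.tail}) and (\ref{eq.res}), the right-hand side is $O(\varepsilon^{4d+1})$. Duhamel's formula yields
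\begin{equation}
\|U_\varepsilon(T,0)\psi(0)-\psi(T)\|\le CT\varepsilon^{4d+1}=C\varepsilon .
\label{eq.duh}
\end{equation}

For $|q|\le Q$, the origin is the unique point of $\Lambda$ nearest to $-q$, with a uniform margin. Fixing the overall sign of $u$, we find that $u(q)$ is within $O(\eta)$ of the unit vector at the site $(0,0)$. Moreover, $u(q+b)$ is $u(q)$ shifted by $-b$, up to a sign that is independent of $q$ by continuity. Thus
\begin{equation}
\psi(0)=|q\rangle+O(\eta),\qquad\psi(T)=\pm\rme^{-\rmi\Theta(q)}|q-b\rangle+O(\eta),
\label{eq.ends}
\end{equation}
where $\Theta(q)=\int_0^TE(q+tb/T)\,\rmd t$.

It remains to show that $\Theta$ is almost independent of $q$. Expand $E$ in a Fourier series, with coefficients $E_m$, $m\in\mathbb{Z}^d$, relative to the basis $b_j$. The integral retains only the terms with $\sum_jm_jN^{j-1}=0$. For $m\ne0$, this requires $\max_j|m_j|\ge N$. By (\ref{eq.deriv}), $|E_m|\le C_s(\varepsilon|m|)^{-s}$ for every integer $s>0$. With $s=6d+1$, we get
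\begin{equation}
\left|\Theta(q)-\int_0^T\bar E\,\rmd t\right|\le CT\varepsilon^{-s}N^{d-s}\le C\varepsilon ,
\label{eq.phase}
\end{equation}
where $\bar E$ is the mean of $E$ over the zone.

Equations (\ref{eq.duh})--(\ref{eq.phase}) show that $\rme^{\rmi b\cdot x}U_\varepsilon(T,0)|q\rangle=\rme^{\rmi\theta}|q\rangle+O(\eta)$, uniformly for $|q|\le Q$, with a single phase $\theta$. Each class modulo $\Gamma^*$ contains a bounded number of such momenta. Integrating over the classes gives
\begin{equation}
\|\rme^{-\rmi\theta}\rme^{\rmi b\cdot x}U_\varepsilon(T,0)\phi-\phi\|\le C\eta\|\phi\|
\label{eq.revival}
\end{equation}
for every state $\phi$ whose momenta lie in $|p|\le Q$.

The echo is obtained by omitting the first unit of time from this revival. As $\varepsilon\to0$, both $f$ and $W$ vanish, so $U_\varepsilon(1,0)\to\rme^{-\rmi p^2}$. Hence the operator $\rme^{-\rmi\theta}\rme^{\rmi b\cdot x}U_\varepsilon(T,1)\in\mathcal{S}$ maps $\rme^{-\rmi p^2}\phi$ to $\phi$, with an error that tends to zero. Since $Q$ is arbitrary, (\ref{eq.echo}) follows. This completes the proof of (\ref{eq.main}).

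\subsection{Weak fields}
\label{sec.weak}

The construction above uses strong kicks. We now show that they can be avoided if $d=1$ and $H_0$ has infinitely many open gaps. This includes every sinusoidal lattice, for which all gaps are open \cite{RS}. Let $\mathcal{S}_{\rm w}$ be defined like $\mathcal{S}$, but with smooth fields satisfying $|F|\le F_{\max}$. We claim that
\begin{equation}
\mathcal{S}_{\rm w}=\mathcal{G}\quad\mbox{for every }F_{\max}>0 .
\label{eq.weak}
\end{equation}

Take the period to be $2\pi$. By Rellich's theorem \cite{Kato}, the Bloch Hamiltonians $(p+k)^2+V$ have eigenvalues and orthonormal eigenvectors that are analytic for all real $k$. A double eigenvalue requires the monodromy matrix, whose determinant is $1$, to equal $\rme^{2\pi\rmi k}$ times the identity. Branches can therefore cross only when $2k$ is an integer. Consider the $m$ branches below an open gap. The shift $k\to k+1$ permutes them, so each branch and its line of Bloch functions have period $L=m!$.

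A constant field $F>0$ sweeps $k$ through one such period in the time $L/F$. We use the adiabatic theorem in the following form \cite{Kato50,Teufel}. If an eigenvalue has a smooth rank-one projection and is isolated except at finitely many crossings, the evolution follows its eigenvector, with the dynamical and geometric phases, up to an error that vanishes in the slow limit. For a full period, both phases are independent of the initial $k$. Call their sum on the $j$th branch $\theta_j(F)$.

Given $\delta>0$, Dirichlet's pigeonhole argument supplies a positive integer $\ell$ with $|\rme^{\rmi\ell\theta_j(F)}-1|<\delta$ for all $j\le m$. The integer $\ell$ has a bound that depends only on $m$ and $\delta$. By dominated convergence in $k$, $U(\ell L/F)$ returns any given state below the gap to within $\delta$ times its norm, apart from an error that vanishes as $F\to0$. Since infinitely many gaps are open, such states are dense. Also $U(1)\to\rme^{-\rmi H_0}$ as $F\to0$. Omitting the first unit of time, as before, gives $\rme^{\rmi H_0}\in\mathcal{S}_{\rm w}$, and hence $\rme^{\rmi tH_0}\in\mathcal{S}_{\rm w}$ for all real $t$.

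Trotter's formula for $(H_0\pm F_{\max}x)-H_0$ now puts all kicks in $\mathcal{S}_{\rm w}$. A second application gives $\rme^{-\rmi t(H_0+Fx)}\in\mathcal{S}_{\rm w}$ for every constant $F$ and $t\ge0$. Both sums are essentially self-adjoint on the Schwartz space, as required. Therefore $\mathcal{S}_{\rm w}=\mathcal{S}$, and (\ref{eq.weak}) follows from (\ref{eq.main}).

\section{Quantum state manipulation}
\label{sec.QSM}

We can now decide which wave packets can be converted into one another. For a normalized state $\psi$ with momentum amplitude $\hat\psi$, the quasi-momentum distribution is
\begin{equation}
\rho_\psi(k)=\sum_{g\in\Gamma^*}|\hat\psi(k+g)|^2 .
\end{equation}
An element $Y\in\mathcal{G}$ with impulse $I$ gives $\rho_{Y\psi}(k)=\rho_\psi(k+I)$. The Cauchy--Schwarz inequality at each $k$ bounds $|\langle\phi|Y|\psi\rangle|$ by the integral of $[\rho_\phi(k)\rho_\psi(k+I)]^{1/2}$ over the Brillouin zone (BZ). This bound is attained within $\mathcal{G}$. Indeed, at each $k$ we may rotate the vector of amplitudes of the kicked state into the direction of that of $\phi$, and this rotation can be chosen measurably. By (\ref{eq.main}), for every non-separable potential,
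\begin{equation}
\sup_{F,\,T}|\langle\phi|U(T)|\psi\rangle|=\max_I\int_{\rm BZ}\sqrt{\rho_\phi(k)\,\rho_\psi(k+I)}\;\rmd k .
\label{eq.fid}
\end{equation}
The right-hand side depends on $V$ only through its lattice of periods. It equals $1$ exactly when the two distributions agree up to a shift. In the setting of Sec.~\ref{sec.weak}, the same formula holds under any bound on the field.

The operations of \cite{HJS} thus extend from wide Gaussians in one band to all states. Any packet can be displaced with its shape restored at the end, since $\rme^{-\rmi y\cdot p}\in\mathcal{G}$. For strong fields this is elementary, as in Sec.~\ref{sec.effective}, but by (\ref{eq.weak}) it also holds for arbitrarily weak ones. The evolution for any time $t$ can be undone in all bands together, since $\rme^{\rmi tH_0}\in\mathcal{G}$. A packet can also be moved to another band, or split among bands with amplitudes and phases that depend arbitrarily on $k$. Because (\ref{eq.main}) concerns operators, one field performs the chosen operation on a whole prescribed finite-dimensional subspace. An unknown superposition in that subspace is therefore processed coherently.

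A localized state shows how much this exceeds the tight-binding picture. In the nearest-neighbour chain, the propagator of \cite{DK,HJS} makes the probability of moving by $j$ sites equal to $\mathcal{J}_j(z)^2$, where $\mathcal{J}_j$ is a Bessel function and the real number $z$ depends on the field. The identity $\mathcal{J}_0^2+2\sum_{j\ge1}\mathcal{J}_j^2=1$ bounds this probability by $1/2$ for every $j\ne0$ and every field. In contrast, every Wannier function has a constant distribution $\rho$. In a sinusoidal lattice of any depth, it can therefore be sent to any site of any band with probability arbitrarily close to $1$, by an arbitrarily weak field. The terms dropped in the chain are small, but over long times they remove the restriction altogether.

\section{Summary}
\label{sec.sum}

We have shown that the impulse-momentum theorem completely describes what a homogeneous field can achieve in a bounded, non-separable periodic potential, in any dimension, and that separability is the only exception. The proof rests on an echo, produced by a slow Bloch oscillation in an isolated band of a synthesized short-period lattice. It yields the optimal fidelity (\ref{eq.fid}) for all pairs of wave packets. The results assert the existence of fields, and the durations produced by the proofs are long and not optimized. We have removed the need for strong fields only in one dimension with infinitely many open gaps. Weak fields in the remaining cases, and the minimal time for a given accuracy, are left open.

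\end{document}
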